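\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\begin{document}

\title{Resonant shapes of vibrated liquid drops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the shapes of a vertically vibrated three-dimensional drop from the hydrodynamic model of Pototsky and Bestehorn, in which they have so far been found only numerically. For a wide, weakly damped drop on a thin precursor film, an asymptotic expansion shows that the footprint deforms until one of its Dirichlet eigenfrequencies equals half of the vibration frequency. The period-doubling threshold and the elongation above it follow in closed form. The threshold is only $0.56$ of that of a flat film of the same height. For the reduced problem we prove that smooth non-circular drops exist at almost every frequency between the circular drop and the double drop. Worms of arbitrary length are constructed by matched asymptotics, which gives their width and the frequency at which they divide into equal drops.
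\end{abstract}

\maketitle

A liquid drop on a vibrating plate is a resonator whose walls can move. If the contact line is mobile, the waves excited in the drop displace its edge, and the edge in turn detunes the waves. Star-shaped oscillations of flat drops are a familiar result of this mobility \cite{stars}.

The same coupling can change the time-averaged shape. Floating drops \cite{Pucci} and sessile drops \cite{Hemmerle} stretch along a spontaneously chosen axis. They may turn into long worms, with a width comparable to the Faraday wavelength, and floating worms break into smaller drops.

The existing analytical theories take the wave as given. Pucci {\it et al.} \cite{Pucci} balanced capillarity against the radiation pressure of an assumed plane wave of measured amplitude. Hemmerle {\it et al.} \cite{Hemmerle} balanced the forces at the tip of an already formed worm, and left the breaking of the circular symmetry as an open problem. Pototsky and Bestehorn \cite{PB} reproduced elongation, worms and double drops in simulations of a long-wave model, and traced the elongation to a period-doubling bifurcation by numerical continuation. Later work gave the small-amplitude harmonic response of a drop with one horizontal dimension \cite{MP} and studied the elongation of heavy floating drops \cite{POB}.

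To our knowledge, no analytical theory determines the wave and the shape of a three-dimensional (3D) drop together, starting from the forcing. In this letter we obtain such a theory as a limit of the model of Ref.~\cite{PB}. It has no adjustable parameter and does not require the deformation to be small.

The film thickness $h$ and the depth-integrated flow ${\bm q}$ obey \cite{PB,Bes}
\begin{gather}
\frac{6\rho}{5}\Big[\partial_t{\bm q}+(1+2\beta)\nabla\cdot\frac{{\bm q}{\bm q}}{h}
-\beta\frac{{\bm q}\nabla\cdot{\bm q}}{h}\Big]
=-\frac{3\rho\nu{\bm q}}{h^2}-h\nabla P,\nonumber\\
\partial_t h+\nabla\cdot{\bm q}=0,\label{model}\\
P=-\sigma\nabla^2h+\rho g(1+a)h+\Pi(h).\nonumber
\end{gather}
Here $\rho$, $\nu$ and $\sigma$ are the density, kinematic viscosity and surface tension, $a=A\cos\Omega t$, and $\beta=1/7$. The disjoining pressure $\Pi=A_Hh^{-3}[1-(h_0/h)^3]$ sustains a precursor film of thickness $h_0$. At rest, a large drop is a pancake of radius $\ell$ and height $H$. For $h_0\ll H$ one has $\rho gH^2/2=\int_{h_0}^\infty\Pi\,dh$.

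We scale $h$ with $H$, horizontal lengths with $\ell$, time with $\ell/c$, the flow with $cH$ and the pressure with $\rho gH$, where $c=\sqrt{5gH/6}$ is the speed of long waves. The remaining parameters are $A$ and
\begin{equation}
\epsilon^2=\frac1\ell\sqrt{\frac{\sigma}{\rho g}},\quad
\gamma=\frac{5\nu\ell}{4cH^2},\quad
\omega=\frac{\Omega\ell}{2c},\quad
h_*=\frac{h_0}{H}.
\end{equation}
Thus $a=A\cos2\omega t$, and $\gamma$ is the damping rate of the waves. We let $\epsilon\to0$ at fixed $\omega$, with
\begin{equation}
\epsilon^2\ll\gamma\sim A\ll\epsilon,\qquad
h_*\lesssim\epsilon^3,\qquad \epsilon^2|\ln h_*|\ll1 .
\label{limit}
\end{equation}
An example is $\gamma=\epsilon^{3/2}$, $h_*=\epsilon^4$. The subharmonic wave has an amplitude of order $\epsilon$. The terms dropped below are estimated in part A of the Supplemental Material.

Capillarity and $\Pi$ act only in an edge zone of width $\epsilon^2$. Let $s$ be the outward normal coordinate, $\kappa$ the curvature of the edge and $V$ its normal velocity. In this zone $q_n=Vh$, so the normal momentum balance is
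\[
\beta V^2h_s=-h\,\partial_s\big[-\epsilon^4(h_{ss}+\kappa h_s)+(1+a)h+\Pi\big].
\]
We integrate across the zone. The disjoining pressure contributes $\int\Pi\,dh=1/2$. The leading-order profile $h=1-e^{s/\epsilon^2}$, $s<0$, gives the line tension $\epsilon^4\int h_s^2\,ds=\epsilon^2/2$. The flat part of the drop therefore satisfies
\begin{equation}
p\equiv\tfrac12\big[(1+a)h^2-1\big]=\tfrac12\epsilon^2\kappa-\beta V^2h
\label{edge}
\end{equation}
at the moving edge.

Let $D$ be the mean footprint of the drop, whose area is $\pi$ at leading order, and let $\xi$ be the normal displacement of the edge. We insert $h=1+p-(a+ap+p^2)/2+\dots$ into Eqs.\,(\ref{model}) and keep the quadratic terms that contain the wave:
\begin{gather}
p_{tt}+2\gamma p_t-\nabla^2p=\tfrac12(a+ap+p^2)_{tt}+\nabla\cdot{\bm S},\nonumber\\
{\bm S}=\tfrac12(1+2\beta)\nabla|{\bm q}|^2+(1+\beta)\,{\bm q}\nabla\cdot{\bm q},\label{quad}\\
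p=\tfrac12\epsilon^2\kappa-\xi\,\partial_np-\beta\xi_t^2\quad\mbox{on }\partial D .\nonumber
\end{gather}
In the quadratic terms, ${\bm q}_t=-\nabla p$ and $\xi_{tt}=-\partial_np$. The linear solution is
\begin{equation}
p=\big(z\,e^{i\omega t}+{\rm c.c.}\big)\phi+\tfrac12A(1-\chi)\cos2\omega t .
\label{lin}
\end{equation}
The first part is a free wave with a slowly varying amplitude $z$. It satisfies $\nabla^2\phi+k^2\phi=0$ with $\phi=0$ on $\partial D$, $\int\phi^2=1$ and $k=\omega+O(\gamma)$. The second part is the harmonic wobbling of the drop. It satisfies $\nabla^2\chi+4\omega^2\chi=0$ with $\chi=1$ on $\partial D$. We assume that $k^2$ is a simple eigenvalue and that $4k^2$ is not an eigenvalue. The double eigenvalue of the circular drop is treated separately below.

The mean momentum balance is $\nabla\langle p\rangle=-\langle{\bm S}\rangle$. Since $\langle{\bm q}\nabla\cdot{\bm q}\rangle=-|z|^2\nabla\phi^2$, the mean force is a gradient and drives no streaming at this order. On the edge, where $\phi=0$, it gives $\langle p\rangle={\rm const}-(1/2+\beta)\langle V^2\rangle$. We also have $\langle\xi\,\partial_np\rangle=\langle V^2\rangle$. The average of the last line of Eqs.\,(\ref{quad}) is then $\epsilon^2\kappa={\rm const}+\langle V^2\rangle$, from which $\beta$ has dropped out. With $\Phi=\sqrt2\,|z|\phi/(\epsilon\omega)$ we arrive at the shape problem
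\begin{gather}
\nabla^2\Phi+k^2\Phi=0\ \mbox{ in }D,\qquad |D|=\pi,\nonumber\\
\Phi=0,\quad \kappa=|\nabla\Phi|^2-\mu\ \mbox{ on }\partial D,
\label{shape}
\end{gather}
where $\mu$ is a constant. A problem of this form is known for electron bubbles in helium \cite{Maris} and, with $\mu=0$, in spectral optimization \cite{BBH}.

Projection of Eqs.\,(\ref{quad}) onto $\phi\,e^{i\omega t}$ (Supplemental Material, part B) gives
\begin{gather}
2i\omega(\dot z+\gamma z)+(k^2-\omega^2)z=-\tfrac12A\omega^2F\bar z,\label{amp}\\
F=1-\frac{3(1+\beta)}{2}\int_D\phi^2\chi+\frac{3}{8\omega^4}\oint(\partial_n\phi)^2\partial_n\chi .\label{F}
\end{gather}
A flat film has $F=1$. The other two terms describe pumping of the wave by the wobbling motion. If $F\ne0$, a solution of Eqs.\,(\ref{shape}) is thus a steady subharmonic state when
\begin{equation}
k=\omega\pm\frac{\omega F}{4}\sqrt{A^2-A_c^2},\qquad
A_c=\frac{4\gamma}{\omega|F|}=\frac{10\nu}{|F|H^2\Omega}.
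\label{lock}
\end{equation}
The square root is small, so the drop deforms until it is in resonance. The frequency selects the shape, and the amplitude decides whether that shape can be sustained. Such self-tuning is known for soap films \cite{BCB}, and an analogy with drops was suggested in Ref.~\cite{Pucci}.

We first apply these equations to the onset of elongation. Let $j_0=2.405$ and $j_1=3.832$ be the first positive zeros of the Bessel functions $J_0$ and $J_1$. A mode of the circular drop with azimuthal number $m$ exerts a mean pressure that contains only the harmonics $0$ and $2m$. Hence only the modes with $m=1$ elongate the mean shape at onset. We take the lowest of them, and set $\Delta=1-\omega/j_1=O(\gamma)$.

The two orientations of this mode have amplitudes ${\bm z}=(z_1,z_2)$ and edge slopes $\partial_n\phi_i=j_1\sqrt{2/\pi}\,n_i$, so that $\langle V^2\rangle=(4/\pi)|{\bm z}\cdot{\bm n}|^2$. We write the edge as $r=1+{\bm n}\cdot E{\bm n}$, with a symmetric traceless matrix $E$. Then $\kappa=1+3\,{\bm n}\cdot E{\bm n}$. The natural frequency of this deformation is of order $\epsilon\gg\gamma$, so it follows the wave adiabatically:
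\[
E_{il}=\frac{2}{3\pi\epsilon^2}\big(z_i\bar z_l+\bar z_iz_l-|{\bm z}|^2\delta_{il}\big).
\]
By Hadamard's formula \cite{Henrot}, $k^2$ in Eq.\,(\ref{amp}) becomes the matrix $j_1^2(1-E)$. This closes the amplitude equation,
\begin{equation}
\frac{2i}{\omega}(\dot{\bm z}+\gamma{\bm z})+2\Delta\,{\bm z}
=\Big(\frac{2\,{\bm z}\cdot{\bm z}}{3\pi\epsilon^2}-\frac{AF_1}{2}\Big)\bar{\bm z},
\label{vec}
\end{equation}
which has the structure familiar from parametrically pumped spin waves \cite{ZLS}. The integrals in Eq.\,(\ref{F}) can be done exactly (Supplemental Material, part B):
\begin{equation}
F_1=\frac{19}{7}-\frac{69}{14}\,\frac{J_1(2j_1)}{j_1J_0(2j_1)}\approx1.79 .
\label{F1}
\end{equation}

Equation (\ref{vec}) implies that ${\rm Im}(z_1\bar z_2)$ decays as $e^{-2\gamma t}$. The wave therefore becomes a standing one and singles out an axis. Measured from this axis, the edge is $r=1+e_2\cos2\theta$ with $e_2=2|{\bm z}|^2/(3\pi\epsilon^2)>0$, so the drop stretches along the direction of sloshing. The steady elongations are the positive values of
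\begin{equation}
e_2=2\Delta\pm\frac{F_1}{2}\sqrt{A^2-A_c^2},\qquad A_c\approx\frac{5.6\,\nu}{H^2\Omega}.
\label{elong}
\end{equation}
Perturbations of the amplitude and phase grow as $e^{\Gamma t}$, with $\Gamma^2+2\gamma\Gamma+\omega^2e_2(e_2-2\Delta)=0$. Within Eq.\,(\ref{vec}), the upper branch is thus stable up to rotations and the lower one is unstable. The circular drop undergoes period doubling at $A^2=A_c^2+16\Delta^2/F_1^2$. The bifurcation is supercritical for $\Delta<0$ and subcritical for $\Delta>0$.

At resonance, the threshold is $1/F_1\approx0.56$ times that of a flat film of height $H$. For the parameters of Ref.~\cite{PB}, finite drops were always more stable than the flat film. That ordering is therefore not a general property of the model.

Next, we consider deformations of order one. Let $L(D)$ be the perimeter and $\lambda_N(D)$ the $N$th Dirichlet eigenvalue of $D$. The following statement is proved in part C of the Supplemental Material.

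{\it For almost every $k$ in the interval $\sqrt2\,j_0<k<j_1$, the smallest perimeter among the sets with $|D|=\pi$ and $\lambda_2\le k^2$ is attained by a smooth, connected, non-circular domain. Its eigenvalue $\lambda_2=k^2$ is simple, and a nonzero multiple of the eigenfunction solves Eqs.\,(\ref{shape}). These domains approach in measure one disc as $k\to j_1$ and two equal discs as $k\to\sqrt2\,j_0$. No solution with a sign-changing $\Phi$ exists for $k<\sqrt2\,j_0$.}

Thus the sequence of circular, elongated and double drops, found numerically in Ref.~\cite{PB}, has a counterpart in the frequency window $6.80<\Omega\ell/c<7.66$.

Finally, we construct worms as straight chains of $N\ge2$ nearly circular cells, with neighbors oscillating in antiphase. We rescale lengths so that $k=j_0$, and rescale $\Phi$ so that the edge condition reads
\begin{equation}
\tau\kappa=|\nabla\Phi|^2-1,\qquad \tau\ll1 .
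\label{tau}
\end{equation}
At $\tau=0$ each cell is a unit disc with $\Phi=\pm J_0(j_0r)/[j_0J_1(j_0)]$. For $\tau>0$ neighboring cells merge along a nodal segment of length $2b\ll1$, which saves perimeter. The calculation parallels the theory of adhesive elastic contact \cite{JKR}. It involves three regions: the cells, the necks, and the tips of the two dry gaps beside each neck.

In a cell, an edge displacement $\cos m\theta$ changes $|\nabla\Phi|^2$ by $-2[1+j_0J_m'(j_0)/J_m(j_0)]\cos m\theta$. The bracket is positive for $m\ge2$ and vanishes for $m=1$. A uniform load is absorbed by the amplitude of $\Phi$. The only solvability condition is therefore that the net force on each cell vanishes. Starting from a free end of the chain, we conclude that no neck carries a net load.

Near a neck we put $Z=x+iy$, with $y$ along the chain and the nodal segment at $y=0$, $|x|<b$. On this scale $\Phi$ is harmonic and close to $y$. At leading order $\Phi=0$ for $|x|<b$, and Eq.\,(\ref{tau}) gives $\Phi_y=1$ for $|x|>b$. The absence of a load means $\int_{-b}^b(\Phi_y-1)\,dx=0$. The solution that matches a unit disc is
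\begin{equation}
\Phi=y-\tfrac12{\rm Re}\big(Z\sqrt{Z^2-b^2}\big),\qquad y>0,
\label{neck}
\end{equation}
continued as an odd function of $y$. Indeed, for $|Z|\gg b$ it equals $y+b^2/4-{\rm Re}\,Z^2/2$, the field of a unit disc displaced by $b^2/4$, plus a decaying quadrupole. The edge is $y=\pm|x|\sqrt{x^2-b^2}/2$.

Close to $Z=b$, Eq.\,(\ref{neck}) becomes $\Phi={\rm Im}f$ with
\begin{equation}
f\simeq(Z-b)-iK\sqrt{Z-b},\qquad K^2=b^3/2 .
\label{far}
\end{equation}
The singularity is resolved in a tip region of size $\tau$, where $\Phi$ is still harmonic but Eq.\,(\ref{tau}) must be kept in full. This is a free-boundary problem of the type met in magnetic shaping \cite{Shercliff}. In part D of the Supplemental Material we prove that it has a solution with the far field (\ref{far}), and that $K^2=4\tau/\pi$. Matching gives
\begin{equation}
b^3=8\tau/\pi .
\label{b3}
\end{equation}
Hence $\tau\ll b\ll1$, and the three regions are well separated.

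It remains to relate $b$ to the volume. Solutions are stationary points of
\[
{\cal E}=\int_D\big(|\nabla\Phi|^2-j_0^2\Phi^2+1\big)+\tau L,
\]
so $d{\cal E}/d\tau=L$ along the family. They also satisfy ${\cal E}=|D|+\tau L$. Therefore $d|D|=-\tau\,dL$. Each neck removes a length $4b$ of edge, so that $L\simeq2\pi N-4b(N-1)$. With Eq.\,(\ref{b3}) we obtain $|D|-\pi N\simeq\pi(N-1)b^4/8$.

In physical units, let $\Lambda=(\Omega\ell/2j_0c)^2$ be the number of resonant discs that the drop could fill. To leading order in $b$, the worm has width $W$, length $NW$ and neck width $bW$, where
\begin{equation}
W=\frac{4j_0c}{\Omega},\qquad
b=\left[\frac{8(\Lambda-N)}{N-1}\right]^{1/4}.
\label{worm}
\end{equation}
The width is $j_0/\pi\approx0.77$ Faraday wavelengths, whatever the volume. For any large non-integer $\Lambda$ we may take $N$ to be its integer part, and $b$ is then automatically small. Every such drop possesses a worm state, with a length proportional to its volume. As the frequency is lowered towards $\Omega=2j_0c\sqrt N/\ell$, the necks close and the worm divides into $N$ equal drops. This limit is sharp: by the Faber--Krahn inequality \cite{Henrot}, no solution with $N$ nodal cells exists for $\Lambda<N$.

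The worms satisfy the assumptions behind Eq.\,(\ref{lock}). Courant's nodal theorem gives $\lambda_{N-1}<j_0^2$, while $\lambda_{N+1}\to j_1^2$ as $b\to0$. Hence $\lambda_N=j_0^2$ is simple. The wave number $2j_0=4.81$ lies between the consecutive values $3.83$ and $5.14$ of the unit disc, so the wobbling is not resonant. The coefficient $F$ tends to its value for one cell,
\begin{equation}
F_0=\frac{19}{7}-\frac32\,\frac{J_1(2j_0)}{j_0J_0(2j_0)}\approx1.93 .
\label{F0}
\end{equation}
Thin-necked worms of every length thus require the same forcing, $A_c\approx5.2\,\nu/(H^2\Omega)$.

The scope of these results is as follows. The reduction to Eqs.\,(\ref{shape}) and (\ref{amp}) and the construction of the worms are leading-order asymptotic expansions, with $\epsilon\to0$ taken at fixed $N$ and $b$. We have not proved their convergence. The statement in italics is a theorem about Eqs.\,(\ref{shape}). Its domains correspond to vibrated drops wherever $4k^2$ is not an eigenvalue and $F\neq0$. Stability has been shown only near onset, within Eq.\,(\ref{vec}). At finite elongation the oscillating edge may excite short ripples, with azimuthal numbers of order $\epsilon^{-2/3}$, which the expansion does not describe. The simulations of Ref.~\cite{PB} have stronger damping and a thicker precursor than Eq.\,(\ref{limit}) allows, so the comparison with them, and with the experiments, is qualitative.

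In conclusion, the subharmonic shapes of a wide, weakly damped drop are critical points of the perimeter at fixed area and fixed eigenfrequency. This principle follows from the hydrodynamic equations and explains how period doubling breaks the circular symmetry. It yields the threshold and the elongation of a 3D drop, the frequency window that ends in the double drop, and worms of any length with a width set by the frequency.

\bigskip
\begin{center}{\bf Supplemental Material}\end{center}

{\it A. Neglected terms.} Equation (\ref{amp}) keeps terms of order $\gamma z$, and the mean edge balance keeps terms of order $\epsilon^2$. We check the omitted effects against these orders, using Eq.\,(\ref{limit}).

The inertia of the edge zone, the oscillating part of $\kappa$, the change of the mean height and the cubic nonlinearities add $O(\epsilon^2z)$ to Eq.\,(\ref{amp}). The wobbling adds $O(A^2z)$ to it, and $O(A^2)\ll\epsilon^2$ to the mean pressure. Friction in the edge zone gives $2\gamma V\int ds/h=O(\gamma\epsilon^2|\ln h_*|V)$, which is small compared with the damping in the bulk. The precursor is overdamped, with mobility $h_*^3/2\gamma$, and carries no flow at the orders kept.

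Where $h\gg h_*$ in the edge zone, the tangential flow obeys $2\partial_sq_\parallel=q_\parallel h_s/h$. Thus $q_\parallel\propto h^{1/2}$ is not amplified towards the contact line. It is of second order at the top of the zone, because $p$ is constant along the edge at first order. Vorticity left by the edge is confined to the swept strip of width $O(\epsilon)$ and displaces a flow $O(\epsilon^3)$.

The mean force in the bulk ceases to be a gradient only at the orders $A\epsilon^2$ and $\epsilon^4$. Balanced by friction, it drives a streaming flow $O(\epsilon^2)$. This adds $O(\epsilon^2z)$ to Eq.\,(\ref{amp}) and $O(\gamma\epsilon^2)$ to the mean pressure.

\medskip
{\it B. The coefficient $F$.} Put $B=A(1-\chi)/2$, $X=\int\phi^2\chi$ and $I=\oint(\partial_n\phi)^2\partial_nB$. We may set $k=\omega$ in the coupling terms. The first-order flow and edge displacement are
\begin{align*}
{\bm q}&=\frac{iz}{\omega}\nabla\phi\,e^{i\omega t}+\frac{i}{4\omega}\nabla B\,e^{2i\omega t}+{\rm c.c.},\\
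\xi&=\frac{z}{\omega^2}\partial_n\phi\,e^{i\omega t}+\frac{1}{8\omega^2}\partial_nB\,e^{2i\omega t}+{\rm c.c.}
\end{align*}
The coefficients of $\bar z\,e^{i\omega t}$ in Eqs.\,(\ref{quad}) are
\begin{align*}
\tfrac12(ap+p^2):&\quad \phi\,(A+2B)/4,\\
4\omega^2{\bm S}:&\quad(1+2\beta)\nabla(\nabla\phi\cdot\nabla B)\\
&\quad+(1+\beta)(\nabla\phi\,\nabla^2B+\nabla B\,\nabla^2\phi),\\
p|_{\partial D}:&\quad-(5+4\beta)\,\partial_n\phi\,\partial_nB/(8\omega^2).
\end{align*}
We use $\nabla^2B=2A\omega^2\chi$ and $|\nabla\phi|^2=\nabla^2(\phi^2)/2+\omega^2\phi^2$. Integration by parts gives
\begin{gather*}
\int\nabla^2\phi\,\nabla\phi\cdot\nabla B=A\omega^4X,\\
\int|\nabla\phi|^2\nabla^2B=-2A\omega^4X,\\
\int\nabla\phi\cdot\nabla(\nabla\phi\cdot\nabla B)=I-A\omega^4X .
\end{gather*}
Now multiply the first of Eqs.\,(\ref{quad}) by $\phi$, and apply Green's formula $-\int\phi\nabla^2p=k^2\int\phi p+\oint p\,\partial_n\phi$. The coefficient of $\bar z$ on the right of Eq.\,(\ref{amp}) is
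\begin{multline*}
-\frac{A\omega^2}{4}(2-X)-\frac{(1+2\beta)I-(2+3\beta)A\omega^4X}{4\omega^2}\\
+\frac{(5+4\beta)I}{8\omega^2}
=-\frac{A\omega^2}{2}+\frac{3(1+\beta)}{4}A\omega^2X+\frac{3I}{8\omega^2}.
\end{multline*}
This is Eq.\,(\ref{F}).

For the unit disc with $\omega=j_m$, we have $\chi=J_0(2j_mr)/J_0(2j_m)$ and $\oint(\partial_n\phi)^2=2j_m^2$. The last term of Eq.\,(\ref{F}) is then $-3\Theta_m/2$, where $\Theta_m=J_1(2j_m)/[j_mJ_0(2j_m)]$. Write $J_m=J_m(x)$ and $\hat J_m=J_m(2x)$. Differentiation confirms that
\begin{align*}
\int_0^xJ_0^2\hat J_0\,x\,dx&=\frac{x^2}{2}\big[(J_0^2-J_1^2)\hat J_0+2J_0J_1\hat J_1\big],\\
\int_0^x(J_0^2+J_1^2)\hat J_0\,x\,dx&=x\big(J_0^2\hat J_1-J_0J_1\hat J_0\big).
\end{align*}
Since $\int_0^{j_m}J_m^2\,x\,dx=j_m^2J_m'(j_m)^2/2$, we find $X=-1$ for $m=0$ and $X=2\Theta_1-1$ for $m=1$. With $\beta=1/7$ this yields Eqs.\,(\ref{F1}) and (\ref{F0}). Tabulated Bessel functions give $\Theta_0\approx0.526$ and $\Theta_1\approx0.188$.

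\medskip
{\it C. Existence at finite elongation.} We use Theorem 1.1 of Ref.~\cite{DLPV} in the following form. If ${\cal G}$ is nondecreasing and locally Lipschitz, then $L+{\cal G}(\lambda_2)$ has a minimizer among open planar sets of given area, and this minimizer is bounded and has a $C^{1,\alpha}$ boundary. We also use the Faber--Krahn and Krahn--Szeg\H{o} inequalities, $\lambda_1|D|\ge\pi j_0^2$ and $\lambda_2|D|\ge2\pi j_0^2$ \cite{Henrot}.

For $\lambda>2j_0^2$, let $L_*(\lambda)$ be the infimum of $L$ over the sets with $|D|=\pi$ and $\lambda_2\le\lambda$. Two equal discs are admissible, so $2\pi\le L_*\le2\sqrt2\,\pi$. The function $L_*$ is nonincreasing and hence differentiable almost everywhere, a fact that we exploit as in Struwe's monotonicity method \cite{Struwe}.

Let $k^2\in(2j_0^2,j_1^2)$ be a point of differentiability. Since $L_*$ is bounded, there is an $M$ such that $L_*(k^2)-L_*(\lambda)<M(\lambda-k^2)$ for all $\lambda>k^2$. Let $D$ minimize $L+M(\lambda_2-k^2)_+$ at area $\pi$. If $\lambda_2(D)>k^2$, the minimum would exceed $L_*(k^2)$, which is impossible. Thus $\lambda_2(D)\le k^2$ and $L(D)=L_*(k^2)$.

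We show that $D$ is connected. Suppose first that two components have $\lambda_1\le k^2$. Then $D$ splits into two parts, each of area at least $S_0=\pi j_0^2/k^2$, where $S_0<\pi/2$. Replace the parts by tangent discs of the same areas, which does not increase $L$. Fill the two cusps between the discs up to a small distance $d$ from the point of contact. This lowers $L$ by $4d+O(d^2)$ and adds an area $O(d^3)$, which we remove by shrinking the larger disc. The new set contains two disjoint discs of area at least $S_0$, so it has $\lambda_2\le k^2$. Its perimeter is smaller than $L_*(k^2)$, a contradiction.

Otherwise, a single component has $\lambda_2\le k^2$. Its area $\pi(1-x)$ is at least $2S_0>\pi/2$, so $x<1/2$. Dilating it to area $\pi$ lowers $\lambda_2$ and adds at most $2\sqrt2\,\pi x$ to the perimeter. Discarding the other components saves at least $2\pi\sqrt x$, which is more unless $x=0$. Hence $D$ is connected, and $\lambda_1<\lambda_2$.

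Now deform $D$ at fixed area by a smooth vector field with normal component $w$, where $\oint w=0$. Let $\phi_i$ be an orthonormal basis of the eigenspace of $\lambda_2$. By Hadamard's formula \cite{Henrot}, the one-sided derivative $\delta\lambda(w)$ is the lowest eigenvalue of the matrix $-\oint w\,\partial_n\phi_i\,\partial_n\phi_l$.

The linear functional $\delta L(w)$ does not vanish identically. If it did, $D$ would have constant curvature and would be the unit disc, for which $\lambda_2=j_1^2>k^2$. The penalty must therefore be active, so $\lambda_2=k^2$ and
\begin{equation}
\delta L(w)+M[\delta\lambda(w)]_+\ge0 .
\label{EL}
\end{equation}

Simplicity follows by splitting the eigenvalue, in the spirit of Refs.~\cite{BBH,Henrot}. No nonzero eigenfunction has $\partial_n\phi\equiv0$ on $\partial D$. If $\lambda_2$ were multiple, there would thus be two boundary points at which the vectors $(\partial_n\phi_i)$ are linearly independent. Let $w_0$ push the boundary out near one of them and in near the other. The matrix is then indefinite, so $\delta\lambda(\pm w)<0$ for all $w$ close to $w_0$. Equation (\ref{EL}) gives $\delta L(w)=0$ for these $w$, and hence for all $w$. This is a contradiction.

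So $\lambda_2$ is simple and $\delta\lambda$ is linear. By Eq.\,(\ref{EL}), $\delta L$ vanishes on the kernel of $\delta\lambda$, and $\delta L=-C\,\delta\lambda$ with $0<C\le M$. This is the weak form of $\kappa=C(\partial_n\phi)^2-\mu$, so $\Phi=\sqrt C\,\phi$ solves Eqs.\,(\ref{shape}). A $C^{m,\alpha}$ boundary gives $\phi\in C^{m,\alpha}(\bar D)$ by Schauder estimates, and the curvature equation then makes the boundary $C^{m+1,\alpha}$. Therefore $D$ is smooth.

As $k\to j_1$, nearly circular ellipses are admissible, because $\lambda_2=j_1^2(1-e_2)+O(e_2^2)$. Hence $L(D)\to2\pi$, and $D$ approaches a disc by the stability of the isoperimetric inequality. As $k\to\sqrt2\,j_0$, each of the two nodal domains has $\lambda_1=k^2$ and an area between $S_0$ and $\pi-S_0$, with $S_0\to\pi/2$. The quantitative Faber--Krahn inequality \cite{BDV} bounds the squared distance in measure from a disc by a constant times $\lambda_1\cdot{\rm area}-\pi j_0^2$. Both nodal domains therefore approach discs of area $\pi/2$. Finally, any sign-changing $\Phi$ has at least two nodal domains, so $2S_0\le\pi$ and $k\ge\sqrt2\,j_0$.

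\medskip
{\it D. The tip of a gap.} We seek $\Phi={\rm Im}f(Z)$, where $f$ maps the liquid onto the plane slit along $f>0$. Put $f=\zeta^2$ with ${\rm Im}\,\zeta>0$, and $U=\ln|df/dZ|$. The function $U$ is harmonic and tends to zero at infinity. It behaves as $\ln|\zeta|$ at $\zeta=0$, where the nodal line meets the edge.

The edge is a level line of $\Phi$, so its curvature is $\kappa=-\partial_nU=-e^U\partial_\perp U/(2|\zeta|)$. Here $\partial_\perp$ is the outward normal derivative in the $\zeta$ plane. In units in which $\tau=2$, Eq.\,(\ref{tau}) becomes
\begin{equation}
\partial_\perp U+2|\zeta|\sinh U=0,\qquad \zeta\ \mbox{real}.
\label{sinh}
\end{equation}
Write $U=\ln|\zeta/(\zeta+i)|+v$, and let $u=1/(1+\zeta^2)\in(0,1]$ on the real axis. The bounded harmonic function $v$ must satisfy
\[
\partial_\perp v+u+u^{-1/2}\big[(1-u)e^{v}-e^{-v}\big]=0 .
\]

For $v=0$ the left side is $u-u^{1/2}\le0$, so this is a subsolution. The function $v_+={\rm Re}[i/(\zeta+i)]$ has the boundary values $v_+=u$ and $\partial_\perp v_+=2u^2-u$. Using $e^u\ge1+u$ and $e^{-u}\le1-u+u^2/2$, we bound the left side for $v_+$ from below by $2u^2+u^{1/2}-\frac32u^{3/2}$. This is positive: the last term is dominated by the second one for $u\le2/3$ and by the first one for $u\ge9/16$. Hence $v_+$ is a supersolution.

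Monotone iteration on expanding half-discs gives a solution with $0\le v\le v_+$. The nonlinearity increases with $v$, so the decaying solution is unique and therefore mirror symmetric. The maximum principle applied to Eq.\,(\ref{sinh}) gives $U\le0$, that is, $\kappa\le0$. The tangent to the edge thus turns monotonically, through a total angle $\pi$, and the edge bounds a convex gap without crossing itself.

On the real axis $U$ is integrable, nonpositive and $O(\zeta^{-2})$ at infinity. Poisson's formula then gives $\ln(df/dZ)\simeq-iK/(2\zeta)$ at large $\zeta$, with $K=-(2/\pi)\int U\,d\zeta>0$. This is the far field (\ref{far}).

To find $K$ for general $\tau$, integrate the analytic function $(f'-1)^2$ along the edge and around a large circle. The circle contributes $-i\pi K^2/2$. On the edge $f'dZ$ is real, so $f'^2dZ=|f'|^2d\bar Z$. The imaginary part of the edge contribution is therefore
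\[
\int(1-|f'|^2)\,dy=\tau\int|\kappa|\,dy=\tau\int_0^\pi\sin\vartheta\,d\vartheta=2\tau,
\]
where $\vartheta$ is the tangent angle. The two contributions sum to zero, so $K^2=4\tau/\pi$.

\end{document}
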